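\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Grz}{\mathsf{Grz}}
\newcommand{\FT}{\mathsf{FT}}
\newcommand{\destruct}{\mathsf{destruct}}
\newcommand{\seq}{\mathsf{seq}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\To}{\Rightarrow}
\renewcommand{\phi}{\varphi}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title{Coalgebraic proof translations by unfolding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A local progress calculus accepts an infinite proof if each infinite branch enters progressing premises infinitely often. Sierra Miranda, Studer and Zenger showed that translations between such calculi can be specified one finite fragment at a time, and they deduced cut-elimination for a non-wellfounded calculus for $\Grz$.

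We give short, self-contained proofs of their translation theorem, of the final coalgebra theorem behind it, and of the application. The translated proof is obtained by unfolding a graph, so its correctness can be checked at a single node. For $\Grz$, a two-valued valuation replaces all cut reductions and all inversion, contraction and weakening lemmas.
\end{abstract}

\section{Introduction}

A non-wellfounded proof is a possibly infinite tree of inferences whose infinite branches obey a soundness condition. Under a \emph{local progress condition}, certain premises are declared progressing, and an infinite branch has to enter infinitely many of them. Shamkanov~\cite{Sha} gave a calculus of this kind for $\mathsf{GL}$. Savateev and Shamkanov~\cite{SS} gave one for $\Grz$ and eliminated its cuts with a fixed point theorem for ultrametric spaces.

Corecursion offers another way to transform such proofs. Sierra Miranda~\cite{SM} used it for intuitionistic $\mathsf{GL}$, and Sierra Miranda, Studer and Zenger~\cite{SSZ} made it a general method. They showed that trees divided into finite fragments form a final coalgebra. Their main theorem then says that a \emph{translation step}, which produces one correct fragment, extends to a translation of whole proofs. Later work~\cite{HSS,SMS} quotes this theorem and applies it to further logics, and we know of no other proof of it. Kori~\cite{Kori} studies the more general trace conditions coalgebraically, with soundness as the aim.

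In this paper we reprove the three theorems of~\cite{SSZ} at full strength. There the translated tree is assembled as a union of fragments indexed by sequences of words. Six lemmas are needed to compare these indices with the nodes of the tree and to show that the pieces fit. We instead generate the tree node by node from a graph, whose vertices are the nodes of the fragments. The result is a tree by construction, and each of its inferences is a copy of an inference in a fragment. Unfolding is the standard way to solve guarded equations in infinite trees~\cite{Cou,AAMV}. What we add is the observation that one mark per node lets it handle fragmentation and progress as well.

The cut-elimination proof of~\cite{SSZ} uses eight auxiliary transformations, an induction on cut rank and local height, and an induction on the number of cuts. We use one induction on the size of a sequent, together with a valuation in which $\Box\phi$ means that $\phi$ is true and provable from fixed boxed assumptions. This clause is modelled on Meyer's coherence method~\cite{Mey} and on the reading of $\Grz$ as the logic of ``true and provable''~\cite{Boo}. Extracting a valuation from a failed search is classical; see Sch\"utte~\cite{Sch}. Avron~\cite{Avr} and Lyon~\cite{Lyon} obtain cut-free completeness of other calculi for $\Grz$ from Kripke models, which are not needed here.

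Section~2 proves finality, Section~3 the translation theorem, and Section~4 cut-elimination. The only outside result we use is K\"onig's lemma: an infinite, finitely branching tree has an infinite branch.

\section{Corecursion}

\subsection{Trees and the endofunctor}

\emph{Words} are finite sequences of natural numbers, $\epsilon$ is the empty word, and $\le$ is the prefix order. A \emph{tree} is a labelling of a non-empty, prefix-closed set of words, its \emph{nodes}, in which the children of each node $w$ are $w0,\dots,w(k-1)$ for some $k\ge0$. Fix a set $A$ of labels and a symbol $*\notin A$. Trees are labelled in $A$ unless we say otherwise.

\begin{definition}
A \emph{fragment} is a finite tree $\iota$ labelled in $A\cup\{*\}$ in which $*$ occurs only at leaves other than the root. Nodes labelled $*$ are \emph{holes} (the non-wellfounded leaves of~\cite{SSZ}), and the other nodes are \emph{proper}. The endofunctor $\T$ on sets is given by
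\[
\T(X)=\{(\iota,\mu)\mid \iota\text{ is a fragment and }\mu\text{ maps its holes to }X\},
\qquad \T(f)(\iota,\mu)=(\iota,f\circ\mu).
\]
\end{definition}

A \emph{coalgebra} is a set $X$ with a map $\alpha\colon X\to\T(X)$, and we write $\alpha(x)=(\iota_x,\mu_x)$. A \emph{morphism} from $(X,\alpha)$ to $(Y,\beta)$ is a map $f$ with $\beta(f(x))=(\iota_x,f\circ\mu_x)$ for all $x$. A coalgebra is \emph{final} if it receives exactly one morphism from each coalgebra.

\subsection{Finite-fragmented trees}

\begin{definition}
A \emph{fragmentation} of a tree is a partition of its nodes into blocks, each of which is finite, has a least element and is convex under $\le$. A \emph{finite-fragmented tree} is a tree with a fragmentation. The set of these is $\FT$.
\end{definition}

\begin{lemma}\label{marks}
Taking the least elements of the blocks is a bijection between the fragmentations of a tree and the sets $M$ of nodes that contain $\epsilon$ and meet every infinite branch infinitely often. Two nodes share a block iff they have the same longest prefix in $M$.
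\end{lemma}

\begin{proof}
Let $M$ come from a fragmentation. Then $\epsilon\in M$. If $r$ is least in the block of $w$, then by convexity every $u$ with $r<u\le w$ lies in that block, and so is not in $M$. Thus $r$ is the longest prefix of $w$ in $M$, and $M$ determines the blocks. An infinite branch with a last node in $M$ would stay in one finite block from that node on, which is impossible.

Conversely, let $M$ be as stated and $r\in M$. The nodes whose longest prefix in $M$ is $r$ form a convex set with least element $r$. This set contains no infinite path, so it is finite by K\"onig's lemma.
\end{proof}

We therefore write finite-fragmented trees as $\pi=(\tau,M)$ and call the nodes in $M$ \emph{marked}. For marked $u$, the subtree $\pi|u\in\FT$ has at $v$ the label and mark that $\pi$ has at $uv$. The \emph{main fragment} $\iota$ of $\pi$ consists of the block of $\epsilon$, with its labels, and of the marked children of nodes in that block, which become the holes. The coalgebra structure on $\FT$ is
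\[
\destruct(\pi)=(\iota,\ u\mapsto\pi|u).
\]
Every node of $\pi$ is a proper node of $\iota$ or extends a hole of $\iota$. Indeed, if a node lies outside the block of $\epsilon$, then its shortest non-empty marked prefix is a hole.

\subsection{Unfolding and finality}

\begin{definition}
A \emph{position} of a coalgebra $(X,\alpha)$ is a pair $(x,v)$ with $x\in X$ and $v$ a proper node of $\iota_x$. It has the label of $v$ in $\iota_x$, and it is marked iff $v=\epsilon$. For each child $vi$ of $v$ in $\iota_x$, its \emph{$i$-th successor} is
\[
(x,vi)\quad\text{if $vi$ is proper},\qquad\qquad
(\mu_x(vi),\epsilon)\quad\text{if $vi$ is a hole}.
\]
The \emph{unfolding} $\alpha^\dagger(x)$ is the following tree. Its root carries $(x,\epsilon)$. A node $w$ carrying a position has one child for each successor of that position, and $wi$ carries the $i$-th successor. Each node takes the label and mark of the position it carries.
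\end{definition}

\begin{theorem}\label{final}
The coalgebra $(\FT,\destruct)$ is final. The morphism into it from $(X,\alpha)$ is $\alpha^\dagger$.
\end{theorem}

\begin{proof}
Existence. A step to an unmarked position goes from $(y,v)$ to $(y,vi)$ inside the finite tree $\iota_y$, so there cannot be infinitely many such steps in a row. The root is marked, so $\alpha^\dagger(x)\in\FT$ by Lemma~\ref{marks}. By the definition of successors, each proper node $v$ of $\iota_x$ carries $(x,v)$ in $\alpha^\dagger(x)$, and each hole $u$ carries $(\mu_x(u),\epsilon)$. Hence the main fragment of $\alpha^\dagger(x)$ is $\iota_x$. Since a subtree depends only on the position at its root, we also have $\alpha^\dagger(x)|u=\alpha^\dagger(\mu_x(u))$. So $\alpha^\dagger$ is a morphism.

Uniqueness. Let $f$ and $g$ be morphisms. We show by induction on the length of $w$, for all $x$ at once, that $f(x)$ and $g(x)$ agree at $w$: either $w$ is a node of neither, or it has the same label and mark in both. Both trees have main fragment $\iota_x$, which settles the case where $w$ extends no hole of $\iota_x$. Otherwise $w=uv$ for a hole $u$, and we have to compare $f(x)|u=f(\mu_x(u))$ with $g(x)|u=g(\mu_x(u))$ at $v$. As $u\ne\epsilon$, the induction hypothesis applies.
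\end{proof}

\section{Proof translations}

Fix a set of \emph{sequents}. An \emph{instance} consists of a finite list of premises and a conclusion, all of them sequents, and a \emph{rule} is a non-empty set of instances. From now on $A$ is the set of pairs consisting of a sequent and a rule.

\begin{definition}
A \emph{local progress calculus} $\C$ is a set of rules together with a choice of \emph{progressing} premises for each instance of each of these rules. A \emph{pre-proof} in $\C$ is a tree in which the rule at each node belongs to $\C$ and has an instance with the sequent at the node as conclusion and the sequents at its children as premises. A node is \emph{progressing} if it is a progressing premise of the instance at its parent. A \emph{proof} is a pre-proof with infinitely many progressing nodes on each infinite branch.
\end{definition}

For a pre-proof $\tau$, let $M_\tau$ consist of the root and the progressing nodes. The blocks determined by $M_\tau$ are the components left after deleting the edges from progressing nodes to their parents. This is the partition of $\tau$ used in~\cite{SSZ}.

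\begin{definition}
A \emph{proof fragment} in $\C$ is a fragment, with a sequent assigned to each hole, such that each proper node and its children form an instance of the rule at that node, this rule belongs to $\C$, and the progressing premises are exactly the children that are holes.

For an element $x$ of a coalgebra, let $\seq(x)$ be the sequent at the root of $\iota_x$. Call $x$ \emph{$\C$-correct} if $\iota_x$, with $\seq(\mu_x(u))$ assigned to each hole $u$, is a proof fragment in $\C$.

A tree $\pi\in\FT$ is a \emph{finite-fragmented proof} in $\C$ if $\pi$, and every tree reached from it by repeatedly passing to the subtree at a hole of the main fragment, is $\C$-correct in $(\FT,\destruct)$.
\end{definition}

\begin{lemma}\label{notions}
For a tree $\tau$ and a set $M$ of its nodes, the following are equivalent.
\begin{enumerate}
\item $(\tau,M)$ is a finite-fragmented proof in $\C$.
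\item $(\tau,M)\in\FT$, $\tau$ is a pre-proof in $\C$, and $M=M_\tau$.
\item $\tau$ is a proof in $\C$, and $M=M_\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
The trees reached from $\pi=(\tau,M)\in\FT$ are the $\pi|u$ with $u\in M$, since each passage moves on to a next marked node. Correctness of $\pi|u$ says that each node in the block of $u$ forms an instance of its rule with its children, and that the progressing premises are the marked children. The blocks cover $\tau$, so (i) is equivalent to (ii). Lemma~\ref{marks} gives the equivalence of (ii) and (iii).
\end{proof}

\begin{definition}
A subset $Y$ of a coalgebra is \emph{$\C$-invariant} if, for every $y\in Y$, the element $y$ is $\C$-correct and $\mu_y$ takes its values in $Y$. A \emph{proof translation step} from $\C_0$ to $\C_1$ is a map $\alpha\colon\FT\to\T(\FT)$ such that the finite-fragmented proofs in $\C_0$ form a $\C_1$-invariant subset of $(\FT,\alpha)$.
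\end{definition}

The two requirements for invariance are the two conditions that~\cite{SSZ} imposes on a translation step. The main theorem of that paper is the second half of the next statement.

\begin{theorem}\label{main}
Let $Y$ be a $\C$-invariant subset of a coalgebra $(X,\alpha)$, and let $x\in Y$. Then $\alpha^\dagger(x)$ is a finite-fragmented proof in $\C$, and its underlying tree is a proof of $\seq(x)$ in $\C$.

In particular, if $\alpha$ is a proof translation step from $\C_0$ to $\C_1$, then
\begin{enumerate}
\item $\alpha^\dagger$ maps finite-fragmented proofs in $\C_0$ to finite-fragmented proofs in $\C_1$;
\item for every proof $\tau$ in $\C_0$, the underlying tree of $\alpha^\dagger(\tau,M_\tau)$ is a proof in $\C_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
By invariance, each node $w$ of $\alpha^\dagger(x)$ carries a position $(y,v)$ with $y\in Y$. So $w$ has the label of $v$ in $\iota_y$, and one child $wi$ for each child $vi$. If $vi$ is proper, then $wi$ is unmarked and has the sequent of $vi$. If $vi$ is a hole, then $wi$ is marked and has the sequent $\seq(\mu_y(vi))$. Correctness of $y$ thus says that $w$ and its children form an instance of the rule at $w$ whose progressing premises are the marked children. Since $\alpha^\dagger(x)\in\FT$, it satisfies (ii) of Lemma~\ref{notions}, and hence also (i) and (iii). Its root sequent is $\seq(x)$.

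For the second half, let $Y$ be the set of finite-fragmented proofs in $\C_0$. By Lemma~\ref{notions}, it contains $(\tau,M_\tau)$ for every proof $\tau$ in $\C_0$.
\end{proof}

\section{Cut-elimination for non-wellfounded Grz}

Formulas are built from variables and $\bot$ with $\to$ and $\Box$. A sequent $\Gamma\To\Delta$ is a pair of finite multisets of formulas. Inclusions between multisets will ignore multiplicities.

\begin{definition}
The calculus $\Grz^\infty$ of~\cite{SS} has the axioms $\Gamma,p\To p,\Delta$ and $\Gamma,\bot\To\Delta$, where $p$ is a variable, and the rules
\[
\frac{\Gamma\To\phi,\Delta\qquad\Gamma,\psi\To\Delta}{\Gamma,\phi\to\psi\To\Delta}\,{\to}\mathrm{L}
\qquad\qquad
\frac{\Gamma,\phi\To\psi,\Delta}{\Gamma\To\phi\to\psi,\Delta}\,{\to}\mathrm{R}
\]
\[
\frac{\Gamma,\phi,\Box\phi\To\Delta}{\Gamma,\Box\phi\To\Delta}\,\mathrm{Refl}
\qquad\qquad
\frac{\Gamma,\Box\Pi\To\phi,\Delta\qquad\Box\Pi\To\phi}{\Gamma,\Box\Pi\To\Box\phi,\Delta}\,\Box
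\]
The right premise of $\Box$ is the only progressing premise. The calculus $(\Grz+\mathrm{cut})^\infty$ adds the first of the rules below, and $\Grz^+$ adds all three. None of their premises is progressing.
\[
\frac{\Gamma\To\phi,\Delta\qquad\Gamma,\phi\To\Delta}{\Gamma\To\Delta}\,\mathrm{cut}
\qquad\qquad
\frac{\Gamma\To\Delta}{\Gamma,\Gamma'\To\Delta,\Delta'}\,\mathrm{Wk}
\qquad\qquad
\frac{}{\phi\To\phi}\,\mathrm{Id}
\]
\end{definition}

We eliminate the three added rules together, which spares us from proving Wk and Id admissible. Write $\vdash$ for provability in $\Grz^+$. The progress condition depends only on tails of branches. So $\vdash$ is closed under the rules, and every sequent in a proof is provable. For a finite multiset $\Sigma$, put
\[
K(\Sigma)=\{\phi\mid{}\vdash\Box\Sigma\To\phi\}.
\]

\begin{lemma}\label{closure}
We have $\Sigma\subseteq K(\Sigma)$. If $\Pi\subseteq K(\Sigma)$, then $K(\Pi)\subseteq K(\Sigma)$.
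\end{lemma}

\begin{proof}
The first claim follows by Id, Wk and Refl. For the second, let $\psi\in\Pi$. The rule $\Box$ with both premises $\Box\Sigma\To\psi$ gives $\vdash\Box\Sigma\To\Box\psi$. Now if $\vdash\Box\Pi\To\phi$, weaken this to $\Box\Sigma,\Box\Pi\To\phi$ and cut the members of $\Box\Pi$ one at a time, using Wk to match contexts.
\end{proof}

\begin{definition}
A \emph{valuation} is a pair $(V,\Sigma)$, where $V$ is a set of variables and $\Sigma$ is a finite multiset of formulas. It makes exactly the variables in $V$ true, treats $\bot$ and $\to$ classically, and makes
\[
\Box\phi\text{ true}\quad\text{iff}\quad\phi\text{ is true and }\phi\in K(\Sigma).
\]
It \emph{refutes} $\Gamma\To\Delta$ if it makes all of $\Gamma$ true and all of $\Delta$ false.
\end{definition}

\begin{lemma}\label{sound}
If $\vdash S$, then no valuation refutes $S$.
\end{lemma}

\begin{proof}
We claim that if $(V,\Sigma)$ refutes the conclusion of an inference in a proof, then it refutes a non-progressing premise. The axioms and Id cannot be refuted. The claim is immediate for ${\to}\mathrm{L}$, ${\to}\mathrm{R}$, cut and Wk, and it holds for Refl because $\phi$ is true whenever $\Box\phi$ is.

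For the rule $\Box$, the formulas $\Box\Pi$ are true, so $\Pi\subseteq K(\Sigma)$. The right premise is provable, so $\phi\in K(\Pi)\subseteq K(\Sigma)$ by Lemma~\ref{closure}. As $\Box\phi$ is false, $\phi$ must be false, and the left premise is refuted.

A refutation of $S$ would therefore yield an infinite branch without progress in a proof of $S$.
\end{proof}

Call a sequent \emph{supported} if it is the root sequent of a proof fragment in $\Grz^\infty$ whose holes are assigned sequents provable in $\Grz^+$. The axioms of $\Grz^\infty$ are supported, and supported sequents are closed under ${\to}\mathrm{L}$, ${\to}\mathrm{R}$ and Refl. The conclusion of $\Box$ is supported if its left premise is supported and its right premise is provable in $\Grz^+$.

\begin{lemma}\label{search}
For all $\Pi,\Gamma,\Delta$, either $\Box\Pi,\Gamma\To\Delta$ is supported, or some valuation $(V,\Sigma)$ with $\Pi\subseteq\Sigma$ refutes $\Gamma\To\Delta$.
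\end{lemma}

\begin{proof}
We use induction on the number of occurrences of $\to$ and $\Box$ in $\Gamma\To\Delta$, for all $\Pi$ at once.

Case 1: $\Gamma$ or $\Delta$ has an implication as a member. Apply ${\to}\mathrm{L}$ or ${\to}\mathrm{R}$ backwards to it, and apply the induction hypothesis to each premise $\Box\Pi,\Gamma'\To\Delta'$. If all premises are supported, so is the conclusion. Otherwise we obtain a valuation refuting some $\Gamma'\To\Delta'$, and it also refutes $\Gamma\To\Delta$.

Case 2: $\Gamma=\Gamma',\Box\psi$. Apply the induction hypothesis to the multiset $\Pi,\psi$ and the sequent $\Gamma',\psi\To\Delta$. If $\Box\Pi,\Box\psi,\Gamma',\psi\To\Delta$ is supported, use Refl. Otherwise the valuation obtained makes $\psi$ true and has $\psi\in\Sigma\subseteq K(\Sigma)$. So it makes $\Box\psi$ true and refutes $\Gamma\To\Delta$.

Case 3: $\Delta=\Box\phi,\Delta'$ with $\phi\in K(\Pi)$. Apply the induction hypothesis to $\Pi$ and $\Gamma\To\phi,\Delta'$. If $\Box\Pi,\Gamma\To\phi,\Delta'$ is supported, use $\Box$ with the provable right premise $\Box\Pi\To\phi$. Otherwise the valuation obtained makes $\phi$ false. So it makes $\Box\phi$ false and refutes $\Gamma\To\Delta$.

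Case 4: none of the above. Each member of $\Gamma$ is a variable or $\bot$. Each member of $\Delta$ is a variable, $\bot$, or a formula $\Box\phi$ with $\phi\notin K(\Pi)$. Let $V$ be the set of variables in $\Gamma$. Then either $\Box\Pi,\Gamma\To\Delta$ is an axiom of $\Grz^\infty$, or $(V,\Pi)$ refutes $\Gamma\To\Delta$.
\end{proof}

\begin{theorem}\label{cutelim}
Every sequent provable in $\Grz^+$, and in particular every sequent provable in $(\Grz+\mathrm{cut})^\infty$, is provable in $\Grz^\infty$.
\end{theorem}

\begin{proof}
Let $X$ be the set of sequents provable in $\Grz^+$. By Lemma~\ref{sound}, and Lemma~\ref{search} with $\Pi$ empty, every $S\in X$ is supported. Choose a fragment $\iota_S$ witnessing this, and let $\mu_S$ send each hole to its assigned sequent. This makes $X$ a coalgebra in which $\seq(S)=S$ and every element is $\Grz^\infty$-correct. Apply Theorem~\ref{main} with $Y=X$.
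\end{proof}

\begin{remark}
Like its counterpart in~\cite{SSZ}, Theorem~\ref{cutelim} is a statement about provability. Our proof consults $\vdash$ through $K$, but this can be avoided if an effective translation is wanted. Given a proof $\pi$ in $\Grz^+$, let $K_\pi(\Sigma)$ be the least set that includes $\Sigma$ and contains $\phi$ whenever it includes $\Pi$ and $\pi$ has $\Box\Pi\To\phi$ at a hole of its main fragment. This finite set can be computed from a finite part of $\pi$. Use it in place of $K(\Sigma)$.

The branch in Lemma~\ref{sound} stays in the main fragment, so the conclusion of $\pi$ still has no refutation. For each $\phi\in K_\pi(\Sigma)$, the derivations in Lemma~\ref{closure} build a proof of $\Box\Sigma\To\phi$ from subproofs of $\pi$. Lemma~\ref{search} then computes a cut-free fragment with a $\Grz^+$-proof for each hole, and Theorem~\ref{main} applies to the resulting coalgebra on $\Grz^+$-proofs.
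\end{remark}

\section{Final remarks and future work}

The translation theorem comes down to two facts about positions: each of them is a correct inference, and a path cannot stay among unmarked positions forever. The second fact is special to local progress, and the argument says nothing about trace conditions. Section~4 depends on the particular modal rules of $\Grz^\infty$. We have not examined whether similar valuations can replace the cut reductions for the interpretability and bimodal logics of~\cite{HSS,SMS}.

\end{document}
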